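\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\newtheorem{claim}[lemma]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{Large 2-width from the Spun Trefoil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman proved that embeddings of the 3-torus in $\R^4$ can have arbitrarily large 2-width. We give a short, elementary proof using different examples. The $n$th example is defined by one formula in a thickened 3-torus surrounding the spun trefoil torus, and has 2-width at least $n$. Its circles are detected by a single circle-valued function.
\end{abstract}

\maketitle

\section{Introduction}

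A knot in $\R^3$ is wide if, however it is positioned, some horizontal plane cuts it many times. Gabai's width \cite{gabai} and Ozawa's trunk \cite{ozawa} are two ways of making this precise. Takeda \cite{takeda} studied the analogous count for surfaces in $\R^4$, and Freedman and Hillman \cite{fh} showed that it is unbounded for codimension two spheres in every dimension. In \cite{freedman} Freedman considered closed 3-manifolds in $\R^4$, which a generic plane cuts in circles.

Everything below is smooth unless it is called continuous. Let $P:\R^4=\R^2\times\R^2\to\R^2$ be the second projection, and write $\R^2_p=P^{-1}(p)$.

\begin{defin*}[\cite{freedman}]
Let $e:M\hookrightarrow\R^4$ be an embedding of a closed 3-manifold. Then 2-width$(e)$ is the least $k$ for which some embedding $e'$ isotopic to $e$ has at most $k$ circles in every regular fiber of $P\circ e'$.
\end{defin*}

We reprove the main result of that paper \cite[Theorem 2]{freedman}.

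\begin{thm}\label{main}
For each $n\geq 1$ there is an embedding $e_n:T^3\hookrightarrow\R^4$ with $2\text{-}\mathrm{width}(e_n)\geq n$.
\end{thm}

We make no genericity assumption on $P\circ e'$. Imposing one could only increase the width.

Freedman starts from a knotted 2-torus, due to Asano \cite{asano} and Litherland \cite{litherland}, whose peripheral 3-torus is $\pi_1$-injective in the complement. Following \cite{fh}, he makes a Lusternik--Schnirelmann argument in a covering space of the complement, which he retracts to the 3-torus by obstruction theory. Together with an induction on nested circles, this gives a planar slice of the tubular neighborhood that is nonzero in relative homology. He then counts the pieces in which that slice meets a neighborhood of a cable.

Three ideas of \cite{freedman,fh} are kept here: cabling, the cup product argument, and attention to innermost circles. What changes is the position of the cable. We put it \emph{on} an auxiliary 3-torus, so that it is cut by loops in that 3-torus. The 3-torus may then be allowed to compress on both sides, and the ordinary spun trefoil replaces the Asano--Litherland torus. The model for this is the representativity of a classical knot lying on a surface, used by Pardon \cite{pardon} to bound distortion and by Blair and Ozawa \cite{bo} to bound trunk.

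The other steps become shorter as well. The cup product is taken in $T^3$ itself, so no covering of the complement and no retraction is needed. The count of circles uses only that a map of nonzero degree to $S^1$ is onto. Critical values, which in \cite{fh} require a study of singular fibers, are avoided by moving one loop slightly. The only knot theory used is that the boundary torus of the trefoil exterior is $\pi_1$-injective.

There are two further sections:
\begin{itemize}
\item Section 2 constructs $e_n$ and proves Theorem \ref{main}.
\item Section 3, which the proof does not use, comments on the choice of examples.
\end{itemize}

\section{2-width$(e_n)\geq n$}

Put $S^1=\R/2\pi\Z$. Let $H=[0,\infty)\times\R^2$, and let
\[
\rho:\R^4=\C\times\R^2\to H,\qquad \rho(\zeta,q)=(|\zeta|,q),
\]
be the quotient map for spinning. Take a trefoil and two concentric closed tubular neighborhoods of it in the interior of $H$. They divide $H$ into an inner solid torus $V$, a shell $S\cong T^2\times[-1,1]$, and an outer region $E$, all taken closed. Set
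\[
U=\rho^{-1}(S)\cong T^3\times[-1,1],\qquad
W=\R^4\setminus\operatorname{int}U=\rho^{-1}(V)\sqcup\rho^{-1}(E).
\]
We use coordinates $(x,y,z,t)$ on $U$, where $x=\arg\zeta$ is the spinning angle, $y$ and $z$ are the meridional and longitudinal angles of the trefoil, and $t\in[-1,1]$. The \emph{class} of a loop in $U$ is the triple $(a,b,c)\in\Z^3=\pi_1(U)$ of degrees of $x,y,z$ along it. The loop is \emph{essential} if its class is nonzero.

We need just one property of the way $U$ sits in $\R^4$:
\begin{equation}\label{kernel}
\text{a loop in $\partial U$ that contracts in $W$ has class $(a,0,0)$ or $(0,b,0)$.}
\end{equation}
Indeed, $x$ and $z$ extend over $\rho^{-1}(V)=S^1\times V$, so a loop that contracts there has $a=c=0$. If a loop contracts in $\rho^{-1}(E)$, then its image under $\rho$ contracts in the trefoil exterior. The boundary torus of a nontrivial knot exterior is $\pi_1$-injective \cite[Chapter 4]{rolfsen}, so $b=c=0$.\footnote{For the trefoil this can be checked by hand. Its group is $\langle u,v\mid uvu=vuv\rangle$, and a basis for the group of the boundary torus maps to $u$ and $(uv)^3$. Suppose $u^j(uv)^{3k}=1$. Sending $u,v$ to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right),\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ takes $(uv)^3$ to $-I$ and shows $j=0$. Abelianizing then shows $k=0$.}

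Now define $e_n:T^3\to U\subset\R^4$ by
\begin{equation}\label{example}
e_n(x,y,\theta)=\bigl(x,\ y,\ n(x+y)+\cos\theta,\ \sin\theta\bigr).
\end{equation}
With $w=z-n(x+y)\in S^1$, the functions $(x,y,w,t)$ are also coordinates on $U$. In them $e_n$ is the identity of $T^2$ times a round unit circle in the annulus $S^1\times[-1,1]$. So $e_n$ is an embedding, with image
\begin{equation}\label{image}
M_n=\bigl\{w=\pm\sqrt{1-t^2}\bigr\}\subset U .
\end{equation}

By isotopy extension, any embedding isotopic to $e_n$ is $h\circ e_n$ for a diffeomorphism $h$ of $\R^4$. Fix an arbitrary $h$, and use it to transport $U$, $W$, $M_n$ and the coordinate functions, keeping their names. Statements (\ref{kernel}) and (\ref{image}) remain true. We must find a regular value $p$ of $P|_{M_n}$ for which $M_n\cap\R^2_p$ has at least $n$ components.

\begin{lemma}\label{slice}
There are a regular value $p$ of $P|_{M_n}$, with $\R^2_p$ transverse to $\partial U$, and a component $R$ of the compact surface $U\cap\R^2_p$ such that
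\begin{enumerate}
\item[(i)] $z$ has degree zero on every loop in $R$;
\item[(ii)] $x+y$ has nonzero degree on some loop in $R$.
\end{enumerate}
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By (i), $z|_R$ lifts to a continuous function $\tilde z:R\to\R$. Define a continuous map
\[
\psi:R\to S^1,\qquad \psi=\frac{\tilde z+\sqrt{1-t^2}}{n}-(x+y).
\]
The first term is real-valued, so by (ii) $\psi$ has nonzero degree on some loop. Hence $\psi$ is onto. Since $n\psi=w+\sqrt{1-t^2}$ in $S^1$, line (\ref{image}) gives
\[
\{n\psi=0\}\ \subset\ M_n\cap R\ \subset\ \{n\psi\in[0,2]\}.
\]
By the second inclusion, $\psi(M_n\cap R)$ lies in the union of the $n$ disjoint closed arcs
\[
\Bigl[\frac{2\pi k}{n},\frac{2\pi k+2}{n}\Bigr]\subset S^1,\qquad k=0,\dots,n-1.
\]
By the first inclusion and surjectivity, it contains the initial point of each arc. So $M_n\cap R$ has at least $n$ components. These are components of $M_n\cap\R^2_p$, because $M_n\subset U$ and $R$ is a component of $U\cap\R^2_p$.
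\end{proof}

\begin{proof}[Proof of Lemma \ref{slice}]
We begin by finding the plane.

\begin{claim}\label{loop}
For all $p$ in some open disk, $U\cap\R^2_p$ contains an essential loop.
\end{claim}

Let $N\subset U$ be the 3-torus $\{t=0\}$, and choose $\epsilon>0$ so that $U$ contains the Euclidean $2\epsilon$-neighborhood of $N$. Cover $\R^2$ by three open sets $O_1,O_2,O_3$ whose components have diameter less than $\epsilon$. (Three-color a fine hexagonal tiling and enlarge the tiles slightly.) The open sets $N_j=N\cap P^{-1}(O_j)$ cover $N$.

Let $\xi_1,\xi_2,\xi_3\in H^1(N;\Z)$ be the classes of $x,y,z$. If no $N_j$ contained an essential loop, each $\xi_j$ would vanish on $N_j$ and so come from $H^1(N,N_j;\Z)$. Their cup product would then come from $H^3(N,N_1\cup N_2\cup N_3;\Z)=0$, whereas it generates $H^3(N;\Z)$.

So some $N_j$ contains an essential loop $\gamma=(\gamma_1,\gamma_2):S^1\to\R^2\times\R^2$. The image of $\gamma_2$ lies in one component of $O_j$. If $|p-\gamma_2(0)|<\epsilon$, the loop $(\gamma_1,p)$ in $\R^2_p$ is therefore pointwise within $2\epsilon$ of $\gamma$. The straight-line homotopy between the two loops stays in $U$, and the claim follows.

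By Sard's theorem, choose $p$ in this disk to be a regular value of both $P|_{M_n}$ and $P|_{\partial U}$. The finitely many circles of $\partial U\cap\R^2_p$ cut the plane into regions lying alternately in $U$ and $W$. Each bounded region is a disk with (possibly no) holes. Among the components of $U\cap\R^2_p$ that contain an essential loop, let $R$ be an innermost one, so that no other lies in a hole of $R$.

Let $\delta$ be the boundary of a hole of $R$. It is the outer boundary of a region $Q\subset W$. Any other boundary circle of $Q$ belongs to a component of $U\cap\R^2_p$ inside the hole, so it contracts in $U$ by the choice of $R$. It then contracts in $\partial U\subset W$, since each component of $\partial U$ is a deformation retract of $U$. Capping off $Q$ with these null homotopies shows that $\delta$ contracts in $W$. By (\ref{kernel}), $\delta$ has class $(a,0,0)$ or $(0,b,0)$.

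The boundaries of the holes generate $H_1(R;\Z)$, and $z$ has degree zero on each. This gives (i). As $R$ contains an essential loop, one of these boundaries has a nonzero class $(a,0,0)$ or $(0,b,0)$. On it $x+y$ has nonzero degree, which gives (ii).
\end{proof}

\section{Thoughts on the Examples}

The hypersurface $M_n$ bounds a tubular neighborhood of the torus $\{z=n(x+y),\ t=0\}$. At each spinning angle $x$ this torus appears as an $n$-strand cable of the trefoil, and the cable makes one full meridional turn as $x$ goes around. The two terms $nx$ and $ny$ correspond to the two kinds of compression allowed by (\ref{kernel}).

The turn cannot be omitted. With $ny$ in place of $n(x+y)$, formula (\ref{example}) describes the spin of the boundary of a tube about a fixed knot in $H$. Isotope that knot so that $(r,q)\mapsto q$ gives a regular diagram, and make the tube out of small round disks parallel to the $r$-axis and normal to the diagram. A line $q=\text{const}$ meets at most two of these disks, so it meets the boundary of the tube in at most four points. Each point spins to one circle. Without the turn, the 2-width is thus at most 4 for every $n$.

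\end{document}
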